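# Approximating Maximum Common Subgraphs on Graph Classes that Exclude a Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask on which minor-closed graph classes Maximum Common Edge Subgraph admits a polynomial-time approximation scheme (PTAS). Planar graphs are not such a class unless P = NP. For some constant $\varepsilon_0>0$, it is NP-hard to decide whether one series-parallel graph is a subgraph of another or shares at most a $1-\varepsilon_0$ fraction of its edges with it. On the other hand, we give a PTAS when one input excludes a fixed minor of tree-depth at most 3 and the other excludes any fixed minor. This covers, for example, an outerplanar graph against a planar graph. The two results match. Against planar graphs, a minor-closed class admits a PTAS exactly when it misses some graph of tree-depth at most 3. If both inputs come from a class whose forbidden minors are 2-connected, a PTAS exists exactly when the class misses some $K_{2,s}$. The algorithm extends the method of component types and histograms that Bodlaender et al. used for Subgraph Isomorphism on graphs of bounded vertex integrity.

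**Keywords:** maximum common subgraph · minor-free graphs · approximation scheme · hardness of approximation

## 1 Introduction

For graphs $F$ and $G$, we write $F\preceq G$ if $G$ has a subgraph isomorphic to $F$. A *common subgraph* of $G_1$ and $G_2$ is a graph $F$ with $F\preceq G_1$ and $F\preceq G_2$. The largest number of edges of such a graph is denoted by $\mathrm{mcs}(G_1,G_2)$. This paper is about the following problem.

> **Maximum Common Edge Subgraph (MCES)**
> **Input:** Two graphs $G_1$ and $G_2$.
> **Task:** Find a common subgraph with as many edges as possible.

The problem was proposed by Bokhari [7] and is problem GT49 of Garey and Johnson [12]. It contains Subgraph Isomorphism, and its exact version is equivalent to computing the edit distance of two unlabeled graphs. It is NP-hard even on trees [13]. See [15, 17] for the exact complexity of related problems on restricted classes. The study of its approximability goes back to Kann [14]. On general graphs, strong lower bounds are known for it and for the closely related quadratic assignment problem [2, 19].

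On planar and other minor-free graphs, Baker's technique [4, 9] gives approximation schemes for many problems by reducing them to graphs of bounded treewidth. This is not enough for MCES, which stays NP-hard there. The closest earlier work is by Rautenbach and Werner [21]. For two $n$-vertex forests, they give a 4-approximation and an algorithm with additive error $\varepsilon n$, and they name a PTAS as the next goal. They also give a PTAS for the induced variant on forests [22]. To our knowledge, it was open whether MCES has a PTAS on planar graphs, on graphs of bounded treewidth, or even on outerplanar graphs.

### 1.1 Our results

We answer these questions with two dichotomies. A minor-closed class is *proper* if it does not contain all graphs. Below, $\varepsilon_0>0$ is an absolute constant.

**Theorem 1.1.** *Let $\mathcal C$ be a proper minor-closed class whose minimal forbidden minors are all 2-connected. Then MCES with $G_1,G_2\in\mathcal C$ has a PTAS if $K_{2,s}\notin\mathcal C$ for some $s$. Otherwise, it is NP-hard to approximate within a factor of $1-\varepsilon_0$.*

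Thus there is a PTAS on outerplanar graphs, which include forests. Unless P = NP, there is none on series-parallel graphs or on planar graphs. The second dichotomy covers every minor-closed class for $G_1$ when $G_2$ is, for example, planar.

**Theorem 1.2.** *Let $\mathcal C$ be a minor-closed class, and let $\mathcal D$ be a proper minor-closed class that contains all graphs of treewidth at most 2. Then MCES with $G_1\in\mathcal C$ and $G_2\in\mathcal D$ has a PTAS if some graph of tree-depth at most 3 is not in $\mathcal C$. Otherwise, it is NP-hard to approximate within a factor of $1-\varepsilon_0$.*

Our starting point is the work of Bodlaender et al. [6] on Subgraph Isomorphism. They delete a few vertices, color the remaining vertices by their adjacency to the deleted ones, and sort the small components that are left into types. An embedding is then governed by a histogram of types. We apply this idea to the unknown solution. We show that a near-optimal solution consists of a few special vertices and many pieces of bounded vertex integrity. Rounding the type counts, as Rautenbach and Werner [21] do for rooted trees, leaves $O(\log n)$ kinds of pieces. Exact histograms of this dimension would cost quasi-polynomial time, so we develop a way to approximate them in polynomial time.

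Our reduction follows the outline of the reduction in [6] for $3P_5$-minor-free graphs, where star sizes serve as identifiers of variables and clauses. Those identifiers can be confused at the cost of a tiny fraction of the edges. We replace them with error-correcting codes spread over logarithmically many scales.

The algorithm is in Section 3 and the reduction is in Section 4. Theorems 1.1 and 1.2 are derived in Section 5.

## 2 Preliminaries and basic observations

Graphs are finite and simple. We write $[n]=\{1,\dots,n\}$, and $tG$ for the disjoint union of $t$ copies of $G$.

An *elimination forest* of $G$ is a rooted forest on $V(G)$ in which the ends of every edge of $G$ are an ancestor and a descendant. Its *height* is the largest number of vertices on a root-to-leaf path. The *tree-depth* of $G$ is the least height of an elimination forest. We use the following standard facts [20].

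- Tree-depth does not increase under taking minors.
- A graph of tree-depth at most $d$ has no path on $2^d$ vertices.
- A graph has tree-depth at most 3 if and only if each component has a vertex whose removal leaves a disjoint union of stars and isolated vertices.

Let $W_t$ be obtained from the star $K_{1,t}$ by replacing each edge with $t$ paths of length 2.

**Lemma 2.1.** *A graph $H$ with $t$ vertices and tree-depth at most 3 is a minor of $tW_t$.*

*Proof.* For each leaf of the original star, contract one edge of $W_t$ incident with it. The result is $tK_{1,t-1}$ together with a universal vertex. This graph contains each component of $H$. ∎

### 2.1 Reducing the tree-depth

The next lemma is an algorithmic form of a result of Dvořák and Sereni [10]. We include the layering argument because we need an explicit list.

**Lemma 2.2.** *For every proper minor-closed class $\mathcal C$ and positive integer $p$, there are an integer $d$ and a polynomial-time algorithm with the following property. Given $G\in\mathcal C$, it outputs a nonempty list of sets $Z\subseteq V(G)$, each with an elimination forest of $G-Z$ of height at most $d$. Every vertex belongs to at most a $1/p$ fraction of the sets in the list.*

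*Proof.* Demaine, Hajiaghayi, and Kawarabayashi [9] show that $V(G)$ can be partitioned in polynomial time into $2p$ sets such that deleting any one of them leaves treewidth at most a constant $w=w(\mathcal C,p)$. Delete one of them uniformly at random. Extend the rest to a chordal graph $J$ of treewidth at most $w$ [5].

Fix an integer $q\ge2$. We show by induction on $w$ that $w$ independent random residues modulo $q$ determine a set $Z$ and an elimination forest of $J-Z$ of height at most $q^w$, such that each vertex is in $Z$ with probability at most $w/q$. Taking $q=2pw$ and listing all outcomes then proves the lemma.

The case $w=0$ is trivial. For $w\ge1$, we treat the components separately with the same residues, so assume that $J$ is connected. Let $L_0,L_1,\dots$ be its breadth-first layers from some vertex. Each $J[L_i]$ has treewidth at most $w-1$, because for $i\geq1$ the earlier layers can be contracted to a vertex adjacent to all of $L_i$. Also, if $C$ is a connected subgraph within the layers after $L_i$, then its neighbors in $L_i$ form a clique. Indeed, two nonadjacent neighbors would lie on an induced cycle of length at least 4 through $C$ and the earlier layers.

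Delete the layers whose index is congruent to the last residue. Apply induction with the other residues inside every surviving layer. Now process each run of consecutive surviving layers from last to first. Every component of the part already processed has its remaining neighbors in the current layer on one root path of that layer's forest. Hang the elimination tree of the component below the lowest of these neighbors, if there is one. The total height is at most $q\cdot q^{w-1}$. ∎

**Corollary 2.3.** *For every proper minor-closed class $\mathcal C$ and positive integers $p,\Delta$, there is an integer $s$ with the following property. If $G\in\mathcal C$ has maximum degree at most $\Delta$ and nonnegative vertex weights, then deleting vertices with at most a $1/p$ fraction of the total weight leaves components of order at most $s$.*

*Proof.* Take the lightest set from Lemma 2.2. Each remaining component has diameter less than $2^d$, and hence at most $(\Delta+1)^{2^d}$ vertices. ∎

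## 3 Forbidding a graph of tree-depth at most 3 as a minor

The goal of this section is the following theorem.

**Theorem 3.1.** *Let $H$ be a graph of tree-depth at most 3, and let $\mathcal D$ be a proper minor-closed class. Then MCES has a deterministic PTAS when $G_1$ is $H$-minor-free and $G_2\in\mathcal D$.*

Throughout the section, $t=|V(H)|$, the integer $p$ is a fixed accuracy parameter, and $n\ge2$ bounds the orders of the input graphs. To *guess* an object means to try all possibilities. The algorithm has five steps:

1. guess vertex sets whose deletion bounds the tree-depth of both inputs;
2. guess the images of fewer than $t$ special vertices, and color the other vertices by their adjacency to them;
3. construct a list of $O(\log n)$ colored pieces;
4. for each input separately, approximate all histograms of packings of these pieces;
5. output the common part of the best pair of packings.

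### 3.1 Near-optimal solutions consist of few kinds of pieces

A *$k$-core* of a connected graph is a nonempty set of at most $k$ vertices whose removal leaves components of order at most $k$. A graph with a $k$-core has vertex integrity at most $2k$. Separating high-degree from low-degree vertices, as in the next proof, has been used for forests and outerplanar graphs in [3, 16, 21].

**Lemma 3.2.** *There is $k=k(t,p)$ such that every $tW_t$-minor-free graph $F$ with $m$ edges has a spanning subgraph $F'$ and a vertex set $A$ with the following properties:*

- *$F'$ has at least $(1-8/p)m$ edges;*
- *$|A|<t$, and $A$ is independent in $F'$;*
- *every component of $F'-A$ has a $k$-core.*

*Proof.* By Mader's theorem [18], there is an integer $a$ such that every $tW_t$-minor-free graph has at most $a$ times as many edges as vertices. Let $s(\Delta)$ be the bound of Corollary 2.3 for this class and $p$. Define
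$$\Delta_0=1,\qquad \Delta_{i+1}=p\,a\,(t+1)\,s(\Delta_i)\,\Delta_i .$$
For some $i\in\{0,\dots,p-1\}$, the vertices with degree in $(\Delta_i,\Delta_{i+1}]$ have total degree at most $2m/p$. Let $X$ be the set of vertices of degree more than $\Delta_{i+1}$, and $Y$ the set of those of degree at most $\Delta_i$. Then $|X|\le 2m/\Delta_{i+1}$.

We delete edges in four rounds, at most $2m/p$ in each. To *isolate* a vertex is to delete all its edges. The weight of a vertex is its degree in $F$.

*Round 1.* Isolate all vertices outside $X\cup Y$.

*Round 2.* Apply Corollary 2.3 to $F[Y]$, and isolate the resulting set $Y_0$. Call the components of $F[Y\setminus Y_0]$ *blobs*. A blob has at most $s(\Delta_i)$ vertices and meets at most $s(\Delta_i)\Delta_i$ edges.

*Round 3.* Go through the blobs in any order. If the current blob has two neighbors in $X$ such that fewer than $t$ blobs have been assigned to this pair so far, assign it to one such pair. The pairs that receive a blob are the edges of a minor of $F$ on the vertex set $X$. Hence at most $ta|X|$ blobs are assigned. Delete all edges inside $X$ and all edges between $X$ and the assigned blobs. Their number is at most
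$$a|X|+ta|X|\,s(\Delta_i)\Delta_i\le 2m/p .$$

*Round 4.* Let $M$ be the graph on $X$ whose edges are the pairs that received $t$ blobs. It is a minor of $F$. Let $A$ be the set of vertices of degree at least $t(t+1)$ in $M$. If $|A|\ge t$, then we can greedily find $t$ disjoint copies of $K_{1,t}$ in $M$ with centers in $A$. Contracting the blobs assigned to their edges gives a $tW_t$ minor of $F$, a contradiction. Thus $|A|<t$. Apply Corollary 2.3 to $M-A$, and isolate the resulting set $X_0$.

Let $F'$ be the remaining graph. The set $A\subseteq X$ is independent in $F'$. Any two neighbors in $X$ of an unassigned blob are adjacent in $M$. Therefore, if a component of $F'-A$ contains two or more vertices of $X$, they all lie in one component of $M-A-X_0$. So it contains at most $s(t(t+1))$ vertices of $X$, and removing them leaves only blobs. A component with no vertex of $X$ is a blob or a single vertex. We can thus take $k$ to be the maximum of $s(t(t+1))$ and $s(\Delta_0),\dots,s(\Delta_{p-1})$. ∎

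Following [6], we record adjacency to $A$ by colors. In a *colored graph*, each vertex $v$ has a set $\mathrm{col}(v)\subseteq[t]$. The *size* of a colored graph $Q$ is
$$e(Q)=|E(Q)|+\sum_{v\in V(Q)}|\mathrm{col}(v)| .$$
An *embedding* of one colored graph in another is an injection $\varphi$ that maps edges to edges and satisfies $\mathrm{col}(v)\subseteq\mathrm{col}(\varphi(v))$ for all $v$.

A *piece* is a connected colored graph with a distinguished $k$-core, whose vertices are numbered. The components left by removing the core are its *limbs*. Two limbs have the same *type* if some isomorphism between them preserves colors and neighbors in the core. The number of possible types is at most a constant $c=c(k,t)$.

The *size* of a limb is the decrease in $e(Q)$ caused by deleting it. It depends only on the type and lies between 1 and $b:=2k^2+kt$.

**Lemma 3.3.** *One can construct in polynomial time a list of pieces $Q_1,\dots,Q_K$, with $K=O(\log n)$ and each of size $O(n^2)$, with the following property. Every piece $Q$ with $e(Q)\le n^2$ becomes a disjoint union of copies of listed pieces after deleting limbs of total size at most $e(Q)/p$.*

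*Proof.* Let $u$ be the largest power of 2 that is at most $\max\{1,\,e(Q)/(pbc)\}$. For each type, delete fewer than $u$ limbs so that the number of remaining limbs of that type is a multiple of $u$. The loss is at most $bc(u-1)\le e(Q)/p$.

The number of limbs is at most $e(Q)<2pbc\,u$. Hence the result is determined by the colored graph on the core, by $u$, and by $c$ nonnegative integers smaller than $2pbc$. There are $O(\log n)$ such descriptions. Each describes a graph with at most $k$ components, and each component is a piece with the inherited core. We list all these components. ∎

### 3.2 Approximating sums of vectors in logarithmic dimension

The next lemma replaces exact dynamic programming over histograms. It is important that the running time is single-exponential in the dimension. The proof combines color-coding [1], rounding of a basic solution of a linear program, and a second-moment estimate in the style of Maurey's sampling argument.

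**Lemma 3.4.** *Fix $\gamma>0$. Suppose that we are given sets $S_1,\dots,S_m\subseteq\{0,\dots,N\}^D$, each containing the zero vector. In time $2^{O(D)}(N+\sum_i|S_i|)^{O(1)}$, one can compute a family of selections $(v_1,\dots,v_m)\in S_1\times\dots\times S_m$ such that, for every selection $(v_1^*,\dots,v_m^*)$, some member of the family satisfies*
$$\Big\|\sum_i v_i-\sum_i v_i^*\Big\|_1\le\gamma\,\Big\|\sum_i v_i^*\Big\|_1 .$$

*Proof.* Fix a selection $(v_i^*)$. We output at most one selection for each sequence of guesses and show that the correct guesses give a good one.

Guess $W=\|\sum_i v_i^*\|_1\le mDN$. The case $W=0$ is trivial, so assume $W>0$. Let $r=\lceil(13/\gamma)^2\rceil$ and $\lambda=W/(rD)$. For a vector $v$, let $\lfloor v\rfloor$ be obtained by rounding each entry down to a multiple of $\lambda$, and let $\{v\}=v-\lfloor v\rfloor$. A *grid vector* is a nonnegative vector of $\ell_1$-norm at most $W$ whose entries are multiples of $\lambda$. There are $\binom{rD+D}{D}=2^{O(D)}$ grid vectors.

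Call $v$ *light* if $\|v\|_1\le\lambda$, and *heavy* otherwise. Fewer than $rD$ of the $v_i^*$ are heavy.

*Separating the heavy vectors:* Hash $[m]$ into $r^2D$ buckets. We use a universal family of polynomial size, in which two distinct indices collide with probability at most $1/(r^2D)$ [8]. An index is *spoiled* if it shares its bucket with another index whose vector is heavy. This happens with probability at most $1/r$. So for some function in the family, the spoiled vectors have total $\ell_1$-norm at most $W/r$.

Guess this function. In the analysis, replace the spoiled vectors by zero, which changes the sum by at most $W/r$. Guess the set $J$ of buckets that still contain a heavy vector, for which there are $2^{O(D)}$ options. Each bucket in $J$ now has exactly one nonzero vector, and the other buckets have only light vectors.

*Choosing the light vectors:* Here $i$ ranges over the indices in the buckets outside $J$. Guess the grid vector $g=\lfloor\sum_i v_i^*\rfloor$. With a variable $x_{i,v}\ge0$ for each light $v\in S_i$, the system
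$$\sum_v x_{i,v}=1\ \text{ for all } i,\qquad g\le\sum_{i,v}x_{i,v}\,v\le g+\lambda\mathbf 1$$
is feasible. Compute a vertex of this polytope. The number of its positive variables is at most $D$ plus the number of indices. Hence at most $D$ indices have more than one positive variable. Choose the zero vector for these indices, and the unique vector in the support for all others. The $\ell_1$-error is at most $D\lambda+D\lambda=2W/r$.

*Choosing the heavy vectors:* Let $\kappa=|J|$, and assume $\kappa\ge1$. For $j\in J$, let $T_j$ be the union of the sets $S_i$ in bucket $j$. We choose one vector from each $T_j$ and give the zero vector to all other indices of the bucket. Let $u_j\in T_j$ be the heavy vector of the fixed selection, and let $s_j=\{u_j\}$. Guess the grid vector $q=\lfloor\sum_{j\in J}s_j\rfloor$.

For each $I\subseteq J$ and each grid vector $g$, we store at most one choice $(v_j)_{j\in I}$ with $\sum_{j\in I}\lfloor v_j\rfloor=g$. The *deviation* of such a choice is the vector
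$$\sum_{j\in I}\{v_j\}-\frac{|I|}{\kappa}\,q .$$
We start with the empty choice for $(\emptyset,0)$. For $I\neq\emptyset$, the candidates for $(I,g)$ are obtained by adding some $v\in T_j$, with $j\in I$, to the choice stored for $(I\setminus\{j\},\,g-\lfloor v\rfloor)$. We store a candidate whose deviation has the smallest $\ell_2$-norm.

Let $g_I=\sum_{j\in I}\lfloor u_j\rfloor$. By induction, a choice is stored for every $(I,g_I)$. Denote its deviation by $x_I$. We guess $g_J$ and use the choice stored for $(J,g_J)$.

*Bounding the deviation:* Put $a_j=s_j-q/\kappa$. The rule for storing choices gives
$$\|x_{I\cup\{j\}}\|_2\le\|x_I+a_j\|_2\qquad\text{for all } I\subseteq J \text{ and } j\in J\setminus I. \tag{1}$$
Let $U=\sum_j\|a_j\|_2^2+\|\sum_j a_j\|_2^2$. We first bound $U$.

The entries of $s_j$ lie in $[0,\lambda)$, so $\sum_j\|s_j\|_2^2\le\lambda W$. Since $0\le q\le\sum_j s_j$, the Cauchy–Schwarz inequality gives $\|q\|_2^2/\kappa\le\sum_j\|s_j\|_2^2$. As $\langle s_j,q\rangle\ge0$, it follows that $\sum_j\|a_j\|_2^2\le2\lambda W$. Finally, $\|\sum_ja_j\|_2^2\le D\lambda^2\le\lambda W$. Thus $U\le3\lambda W$.

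For the analysis only, order $J$ uniformly at random. Let $I_i$ consist of the first $i$ elements. Put $\mu_i=\mathbb E\|x_{I_i}\|_2^2$ and $\mu=\max_i\mu_i$. For $i<\kappa$, let $\ell=\kappa-i$ and $R_i=\sum_{j\notin I_i}a_j$. Since $J\setminus I_i$ is a uniformly random $\ell$-element subset,
$$\mathbb E\|R_i\|_2^2=\frac{\ell}{\kappa}\sum_j\|a_j\|_2^2+\frac{\ell(\ell-1)}{\kappa(\kappa-1)}\sum_{j\ne j'}\langle a_j,a_{j'}\rangle\le\frac{\ell}{\kappa}\,U ,$$
where the second term is absent if $\kappa=1$. Given $I_i$, the vector $a_j$ of the next element has mean $R_i/\ell$. By (1) and the Cauchy–Schwarz inequality,
$$\mu_{i+1}\le\mu_i+\frac2\ell\,\mathbb E\langle x_{I_i},R_i\rangle+\frac U\kappa\le\mu_i+2\sqrt{\frac{\mu U}{\ell\kappa}}+\frac U\kappa .$$
We sum these inequalities, using $\mu_0=0$ and $\sum_{\ell=1}^{\kappa}\ell^{-1/2}\le2\sqrt\kappa$. This gives $\mu\le4\sqrt{\mu U}+U$, and hence $\sqrt\mu\le5\sqrt U$.

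The vector $x_J$ does not depend on the order. Therefore
$$\|x_J\|_1\le\sqrt D\cdot5\sqrt{3\lambda W}\le 9W/\sqrt r .$$
The chosen sum differs from $\sum_ju_j$ by $x_J+q-\sum_js_j$, which has $\ell_1$-norm at most $9W/\sqrt r+W/r$.

The errors of the three parts add up to at most $4W/r+9W/\sqrt r\le\gamma W$. The number of guesses and the size of the table are within the claimed time bound. ∎

### 3.3 Packing pieces in graphs of bounded tree-depth

Let $G$ be a colored graph. A *placement* of $Q_j$ is an embedding in $G$ of a graph obtained from $Q_j$ by deleting some limbs, possibly none. Its *deficit* is the total size of the deleted limbs. A *packing* is a set of placements with pairwise disjoint images.

The *histogram* of a packing $P$ is the vector $h(P)=(h_0,h_1,\dots,h_K)$. Here $h_0$ is the total deficit, and for $j\ge1$, the entry $h_j$ is $e(Q_j)$ times the number of placements of $Q_j$. The packing is *full* if $h_0=0$.

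**Lemma 3.5.** *Fix $d$. Given a colored graph $G$ with at most $n$ vertices and an elimination forest of height at most $d$, one can compute in polynomial time a family of packings with the following property. For every full packing $P$, some member $P'$ satisfies $\|h(P')-h(P)\|_1\le\|h(P)\|_1/p$.*

*Proof.* Add a dummy vertex as a common root of the forest. For a vertex $x$, let $V_x$ consist of $x$ and its descendants. Choose $\gamma>0$ with $(1+\gamma)^{d+1}\le1+1/p$.

*Subproblems:* An *open core* consists of an index $j$ and an embedding in $G$ of the colored graph induced by the core of $Q_j$. A *loose limb* for it is an extension of this embedding to one limb of $Q_j$. By the image of a loose limb we mean the image of the limb alone. A *context* consists of a sequence of open cores and a vertex set $Z$ that contains their images.

A *solution* for $x$ and a context consists of a packing and any number of loose limbs for the open cores. All these must have pairwise disjoint images inside $V_x\setminus Z$. The solution is *full* if its packing is full.

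The vector $v(Y)$ of a solution $Y$ starts with the histogram of its packing. It has one more coordinate for each open core and limb type, which gives the total size of the corresponding loose limbs.

Suppose that the subtree at $x$ has height at most $\ell$. We recursively compute a family of solutions that contains the empty solution and, for every full solution $Y$, a solution $Y'$ with
$$\|v(Y')-v(Y)\|_1\le\big((1+\gamma)^\ell-1\big)\|v(Y)\|_1. \tag{2}$$
The lemma follows by calling this procedure at the dummy root, with no open core and with $Z$ consisting of that root.

*The recursion:* We include the empty solution and try all choices in the following steps.

1. Optionally, open a new core with image in $V_x\setminus Z$, and add its image to $Z$.
2. Optionally, fix one loose limb $\beta$, for an old or the new open core, with image in $V_x\setminus Z$. Add its image to $Z$.
3. With the new context, compute the families of the children of $x$. Apply Lemma 3.4 to their sets of vectors. For each selection it returns, take the union of the selected solutions and $\beta$.
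4. If a core of $Q_j$ was opened in Step 1, *close* it. That is, keep as many of its loose limbs of each type as possible, but no more than $Q_j$ has, and discard the rest. The core and the kept limbs form a placement of $Q_j$.

Every outcome is a solution for $x$ and the original context.

Closing acts on vectors as follows. Let $y_\tau$ be the coordinate of the new core and type $\tau$, and let $N_\tau$ be the total size of the limbs of type $\tau$ in $Q_j$. Closing removes the coordinates $y_\tau$, adds $e(Q_j)$ to coordinate $j$, and adds $\sum_\tau\max\{0,N_\tau-y_\tau\}$ to coordinate 0. This map does not increase $\ell_1$-distances.

*Correctness:* Let $Y$ be full. If $x$ lies in a placement of $Y$, open the core of that placement in Step 1 and regard all its limbs as loose. If $x$ now lies in a loose limb, fix that limb as $\beta$ in Step 2.

Every remaining placement and loose limb is connected and avoids $x$. It therefore lies in $V_y$ for a single child $y$. This defines full solutions $Y_y$ for the children. Their vectors are nonnegative, and
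$$W:=\sum_y\|v(Y_y)\|_1\le\|v(Y)\|_1 .$$
Steps 3 and 4, applied to the solutions $Y_y$ themselves, would give exactly $v(Y)$.

Let $\alpha=(1+\gamma)^{\ell-1}-1$. By induction, the families of the children contain solutions whose vectors approximate the $v(Y_y)$ with total error at most $\alpha W$. The sum of these vectors has norm at most $(1+\alpha)W$. So Lemma 3.4 returns a selection whose sum is within
$$\alpha W+\gamma(1+\alpha)W=\big((1+\gamma)^\ell-1\big)W$$
of $\sum_yv(Y_y)$. Adding $\beta$ and closing do not increase this error, which proves (2).

*Running time:* Steps 1 and 2 have polynomially many options, and the recursion has depth at most $d+1$. All vectors have polynomially bounded entries and dimension at most $K+1+(d+1)c=O(\log n)$. Hence every application of Lemma 3.4, and the whole computation, takes polynomial time. ∎

### 3.4 The approximation scheme

*Proof of Theorem 3.1.* Given $\varepsilon>0$, let $p=\lceil15/\varepsilon\rceil$. Take $k$ from Lemma 3.2 and the pieces from Lemma 3.3.

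For $i=1,2$, guess a set $Z_i$ from the list that Lemma 2.2 gives for $G_i$. Guess an integer $q<t$ and, for $i=1,2$, distinct vertices $a^i_1,\dots,a^i_q$ of $G_i-Z_i$. Delete $Z_i$ and these vertices from $G_i$. Color each remaining vertex $v$ by the set $\{j : a^i_j\text{ is adjacent to }v\}$. The resulting colored graph has an elimination forest of bounded height, so we can apply Lemma 3.5 to it.

Consider packings $P_1$ and $P_2$ from the two families. For each $j$, form as many pairs as possible of a placement of $Q_j$ in $P_1$ and one in $P_2$. For each pair, keep the core and the limbs that both placements embed. Then add $q$ vertices and turn the colors into edges to them. The result is a common subgraph of $G_1$ and $G_2$, and its number of edges is at least
$$\sum_{j=1}^K\min\{h_j(P_1),h_j(P_2)\}-h_0(P_1)-h_0(P_2). \tag{3}$$
We output the best graph over all guesses and all pairs. This takes polynomial time.

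For the analysis, fix an optimal common subgraph with $m$ edges and its two embeddings. For random $Z_1$ and $Z_2$, each edge has an end mapped into $Z_1$ or $Z_2$ with probability at most $4/p$. So for some guess, $G_1-Z_1$ and $G_2-Z_2$ have a common subgraph $F$ with at least $(1-4/p)m$ edges.

Since $F\preceq G_1$, Lemma 2.1 shows that $F$ is $tW_t$-minor-free. Lemma 3.2 gives a set $A$ and a graph $F'$ with at least $(1-12/p)m$ edges. Consider the guess in which the $a^i_j$ are the images of the vertices of $A$. Color $F'-A$ by adjacency to $A$ in $F'$. Its components are pieces, and their sizes sum to $|E(F')|$.

By Lemma 3.3, both colored graphs have a full packing with one and the same histogram $h$, where $\|h\|_1\ge(1-13/p)m$. Let $P_1$ and $P_2$ be the approximations given by Lemma 3.5. Since $h_0=0$, the value of (3) is at least
$$\|h\|_1-\|h(P_1)-h\|_1-\|h(P_2)-h\|_1\ \ge\ (1-2/p)\|h\|_1\ \ge\ (1-\varepsilon)m. \qquad ∎$$

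## 4 Hardness on series-parallel graphs

We now show that Theorem 3.1 fails as soon as $G_1$ may be an arbitrary graph of tree-depth 3.

**Theorem 4.1.** *There is $\varepsilon_0>0$ such that, given graphs $Q$ and $G$, it is NP-hard to distinguish between*
$$Q\preceq G\qquad\text{and}\qquad \mathrm{mcs}(Q,G)<(1-\varepsilon_0)|E(Q)| .$$
*This holds even if every block of both graphs is of the form $K_{2,s}$, the tree-depth of $Q$ is at most 3, the tree-depth of $G$ is at most 4, and both graphs have at most $3|E(Q)|$ vertices.*

Graphs with such blocks are bipartite and planar, and they have treewidth 2.

It is convenient to work with weighted forests. Let $T$ and $T'$ be forests with positive integer edge weights $w$ and $w'$. Write $w(T)$ and $w'(T')$ for their total weights. Let $\pi$ be a partial injection from $V(T)$ to $V(T')$. An edge $uv$ of $T$ *gains* $\min\{w(uv),w'(\pi(u)\pi(v))\}$ if it is mapped to an edge, and it gains 0 otherwise. Let $\mathrm{gain}(T,T')$ be the maximum total gain over all $\pi$.

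The *expansion* $\widehat T$ is obtained from $T$ by replacing every edge of weight $w$ with $w$ paths of length 2. We call the new vertices *middle* vertices.

**Lemma 4.2.** $\mathrm{mcs}(\widehat T,\widehat{T'})\le w(T)+\mathrm{gain}(T,T')+|V(T')|$.

*Proof.* A common subgraph gives a partial injection $\eta$ from $V(\widehat T)$ to $V(\widehat{T'})$ that preserves its edges. The graph $\widehat T$ has $w(T)$ middle vertices, and each edge is incident with exactly one of them. So it suffices to bound the number of middle vertices with both edges preserved.

At most $|V(T')|$ of them are mapped into $V(T')$. Any other one, say with neighbors $u$ and $v$, is mapped to a middle vertex, and then $\eta(u)\eta(v)$ is an edge of $T'$. For each edge $uv$ of $T$, there are at most $\min\{w(uv),w'(\eta(u)\eta(v))\}$ such vertices. Their total number is thus at most $\mathrm{gain}(T,T')$. ∎

*Proof of Theorem 4.1.* We use the following theorem of Feige [11]. Consider 3-CNF formulas in which each clause has three distinct variables and each variable occurs in exactly five clauses. For some $\delta>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment falsifies at least a $\delta$ fraction of the clauses. Take such a formula with $n$ variables and $m$ clauses, so that $5n=3m$.

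*Labels:* Let
$$\ell=\max\{20,\lceil\log_2(n+m)\rceil\},\qquad B=2^{16},\qquad L=B\ell,\qquad M=17^L .$$
The number $M$ is polynomial in $n+m$.

There are $2^{16\ell}$ words in $[B]^\ell$. At most $2^\ell B^{7\ell/8}=2^{15\ell}$ of them agree with a given word in more than $\ell/8$ positions. So we can greedily find, in polynomial time, one word for each variable and each clause such that any two agree in at most $\ell/8$ positions. If a variable or clause $a$ has the word $(b_1,\dots,b_\ell)$, let
$$I(a)=\{(i-1)B+b_i : i\in[\ell]\}\subseteq[L].$$
Then $|I(a)|=\ell$, and $|I(a)\cap I(a')|\le\ell/8$ for $a\ne a'$.

To give a vertex the *label* $a$, we attach to it, for each $i\in I(a)$, exactly $17^{L-i}$ new leaves by edges of weight $17^i$. We call these the *label edges of scale $i$*. The label edges at the vertex have total weight $\ell M$, and each has weight at most $M$.

Suppose that some label edges of $a$ are mapped injectively to label edges of $a'\ne a$. At most $17^{L-\max\{i,j\}}$ edges of scale $i$ are mapped to edges of scale $j$, and each of them gains $17^{\min\{i,j\}}$. Hence the total gain is at most
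$$\sum_{i\in I(a)}\sum_{j\in I(a')}M\,17^{-|i-j|}\ \le\ M\Big(\frac\ell8+2\ell\sum_{r\ge1}17^{-r}\Big)=\frac{\ell M}4. \tag{4}$$

*The two forests:* Besides label edges, we use *thick* edges, which have weight $\ell M$.

The forest $T$ is a disjoint union of stars. For each clause $C$, it has a center $z_C$ with label $C$. For each variable $x$, it has a center $z_x$ with label $x$, which is joined to five further leaves by thick edges. Thus
$$w(T)=(6n+m)\ell M\le5m\ell M .$$

The forest $T'$ has one tree for each literal $\lambda\in\{x,\bar x\}$ of each variable $x$. Its root $y_\lambda$ has label $x$ and is joined by thick edges to five vertices called *ports*. For each clause $C$ containing $\lambda$, a different one of these ports receives the label $C$. The other ports have no label. We have $w'(T')\le22n\ell M\le4w(T)$.

Let $\Lambda=\lceil100/\delta\rceil\cdot|V(T')|$. Multiply all weights by $\Lambda$, and let $Q$ and $G$ be the expansions of the resulting forests. Below, $T$, $T'$, $w$, and $w'$ still refer to the unscaled forests. The construction takes polynomial time, and $|E(Q)|=2\Lambda w(T)$.

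The blocks of $Q$ and $G$ are of the form $K_{2,s}$. Removing the centers from $Q$ leaves a disjoint union of stars, so $Q$ has tree-depth at most 3. Removing the roots and then the ports from $G$ leaves stars and isolated vertices, so $G$ has tree-depth at most 4. Finally, $|V(Q)|\le2|E(Q)|$ and $|V(G)|\le|V(T')|+4\Lambda w(T)\le3|E(Q)|$.

*The satisfiable case:* Fix a satisfying assignment. Map each $z_x$ to $y_\lambda$, where $\lambda$ is the false literal of $x$, and map its five thick leaves to the ports of $y_\lambda$. Map each $z_C$ to the port labeled $C$ in the tree of a true literal of $C$. Map the label leaves accordingly. This embeds $T$ in $T'$ and preserves all weights. Therefore $Q\preceq G$.

*The unsatisfiable case:* Assume that every assignment falsifies at least $\delta m$ clauses. Fix a partial injection $\pi$ from $V(T)$ to $V(T')$. The *loss* of a center of $T$ is the total weight of its edges minus their total gain. Call a center *good* if its loss is less than $\ell M/2$, and *bad* otherwise.

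We claim that a good center $z$ is mapped to a vertex with the same label. Clearly $\pi(z)$ is defined. Suppose that it does not have the label of $z$. At most five label edges of $z$ are mapped to thick edges, and they gain at most $5M\le\ell M/4$. The label edges of $z$ that are mapped to label edges also gain at most $\ell M/4$. This follows from (4) if $\pi(z)$ has another label, and otherwise $\pi(z)$ meets at most one label edge. So the loss of $z$ is at least $\ell M/2$, a contradiction.

In particular, if $z_x$ is good, then $\pi(z_x)=y_\lambda$ for a literal $\lambda$ of $x$. Each thick edge of $z_x$ is mapped to a thick edge, since otherwise it alone would lose at least $(\ell-1)M$. Hence all five ports of $y_\lambda$ are occupied by leaves of $z_x$. We make this literal $\lambda$ false. Variables with bad centers are set arbitrarily.

Let $C$ be a clause such that $z_C$ and the centers of its three variables are good. Then $\pi(z_C)$ is a port in the tree of a literal $\lambda\in C$. This port is not occupied by a leaf of a variable center, so $\lambda$ was not made false. Thus $\lambda$ is true, and $C$ is satisfied.

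Every falsified clause therefore has a bad center or contains a variable with a bad center. Each bad center accounts for at most five clauses, so there are at least $\delta m/5$ bad centers. The total loss is at least $\delta m\ell M/10\ge\delta\,w(T)/50$. Hence $\mathrm{gain}(T,T')\le(1-\delta/50)w(T)$.

We apply Lemma 4.2 to the scaled forests and use $|V(T')|\le\delta\Lambda/100$. This gives
$$\mathrm{mcs}(Q,G)\le\Big(2-\frac\delta{50}+\frac\delta{100}\Big)\Lambda w(T)=\Big(1-\frac\delta{200}\Big)|E(Q)| .$$
The theorem follows with $\varepsilon_0=\delta/400$. ∎

## 5 The dichotomies and the missing cases

*Proof of Theorem 1.1.* The graph $K_{2,s}$ has tree-depth at most 3. So if $K_{2,s}\notin\mathcal C$ for some $s$, then Theorem 3.1 applies. Suppose instead that $\mathcal C$ contains every $K_{2,s}$. A 2-connected minor of a graph is a minor of one of its blocks. Hence $\mathcal C$ contains both graphs of Theorem 4.1. ∎

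*Proof of Theorem 1.2.* If a graph $H$ of tree-depth at most 3 is not in $\mathcal C$, then all graphs in $\mathcal C$ are $H$-minor-free, and Theorem 3.1 applies. Otherwise, the graphs of Theorem 4.1 satisfy $Q\in\mathcal C$ and $G\in\mathcal D$. ∎

The lower bound cannot be raised beyond a constant factor. MCES is solvable in polynomial time on star forests [21], and the edges of a graph in a proper minor-closed class can be partitioned efficiently into a constant number of star forests. Trying all pairs of these gives a constant-factor approximation.

The results also apply to edit distance. For two $n$-vertex graphs, the least number of edge insertions and deletions that makes them isomorphic is $|E(G_1)|+|E(G_2)|-2\,\mathrm{mcs}(G_1,G_2)$. Under the assumptions of Theorem 3.1, this number can be approximated in polynomial time with additive error $\varepsilon n$, for every fixed $\varepsilon>0$. Padding the graphs of Theorem 4.1 with isolated vertices shows that, for some $\varepsilon>0$, the same task is NP-hard on graphs of treewidth 2. In particular, the additive guarantee of [21] does not extend from treewidth 1 to treewidth 2 unless P = NP.

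Finally, suppose that both inputs exclude the same minor $H$, which need not be 2-connected. There is a PTAS if $H$ has tree-depth at most 3. Unless P = NP, there is none if $H$ has tree-depth at least 5, or if some block of $H$ is not a minor of any $K_{2,s}$. We leave open the remaining graphs $H$, all of which have tree-depth exactly 4. We also do not know whether the scheme of Theorem 3.1 can be made to run in time $f(\varepsilon)\,n^{O(1)}$.
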